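\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\He}{{\mathcal H}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fraka}{{\mathfrak a}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Hecke algebras of orbifolds]{Hecke algebras of orbifolds with nontrivial second homotopy group}
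\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hecke algebra of a complex orbifold is a formal deformation of the group algebra of its fundamental group $\Gamma$. By a theorem of Etingof it is flat whenever $\pi_2$ is a torsion group. Here this hypothesis is removed. We determine the Hecke algebra of every algebraic orbifold with finite $\Gamma$. It is the quotient of the trivial deformation by linear relations, given by the intersection numbers of $2$-spheres with the reflection hypersurfaces, and by quadratic relations attached to those spheres for which all these numbers vanish. In particular, flatness is decided at second order. For arbitrary $\Gamma$ we compute the first order obstruction and give a sufficient condition for flatness to each order. Finally, it is shown that the quadratic relations are needed already for an affine cubic surface, and that outside the algebraic category the first obstruction can occur at any order.
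\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many algebras of representation theory arise from a braid group by imposing a polynomial relation on the loops around certain hypersurfaces. The Hecke algebras of complex reflection groups \cite{BMR} are of this kind, and so are the affine and double affine Hecke algebras and the generalized double affine Hecke algebras of \cite{EOR}. Etingof \cite{Et} placed all of them in one framework by attaching a Hecke algebra $\He$ to any complex orbifold $X/\Gamma$, where $X$ is simply connected. It is defined over a power series ring $R=\C[[\tau]]$ and reduces to $\C\Gamma$ at $\tau=0$.

The basic question about $\He$ is whether it is a flat deformation. Etingof proved that it is if $\pi_2(X)\otimes\Q=0$, and he observed that flatness fails for the spherical triangle groups acting on the projective line. His hypothesis excludes every simply connected projective variety of positive dimension, and many affine ones. This leaves open the problem of deciding when $\He$ is flat, and of computing $\He$ when it is not. In this paper we solve this problem for algebraic orbifolds with finite fundamental group, and we obtain partial answers for all others.

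The first step is to find the obstruction at first order. Every reflection hypersurface $Y\subset X$ determines an element $a_Y\in R[\Gamma]$ which is linear in the parameters. In Section \ref{sec:obs} we show, for arbitrary $\Gamma$, that the first order obstruction is the map sending $\sigma\in\pi_2(X)$ to $\sum_Y(\sigma\cdot Y)\,a_Y$. We also bound the higher obstructions by means of the lower central series. It follows that $\He$ is flat if all spheres can be moved off the reflection hypersurfaces by a homotopy, a statement which contains Etingof's theorem.

The second step concerns the spheres whose intersection numbers vanish. Such a sphere is homologous to a surface, in general of positive genus, which avoids the reflection hypersurfaces. The handles of this surface give a sum of commutators of the $a_Y$, hence an element which is quadratic in the parameters. Our main result, Theorem \ref{thm:main}, says that for a smooth quasi-projective $X$ and finite $\Gamma$ there are no further relations: $\He$ is the quotient of $R[\Gamma]$ by these linear and quadratic elements. Thus $\He$ is a product of matrix algebras over cones cut out by explicit equations of degree at most two.

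One might expect that the intersection numbers alone decide flatness. In the last section we show that this is false for the cubic surface $xyz=x+y+z$ with an action of the symmetric group $S_3$. We then construct complex threefolds with an $S_3$-action whose first obstruction has any prescribed order $d\geq2$. So algebraicity cannot be dropped from the main theorem.

Two limitations should be stated. For infinite $\Gamma$ a gap remains between our necessary and our sufficient condition, and we do not know whether second order suffices for algebraic orbifolds in that case. Moreover, as in Etingof's theorem, all our statements are formal in the parameters.

Apart from \cite{Et}, the closest earlier work is that of Etingof--Rains \cite{ER}. They proved that certain deformations of Coxeter group algebras are flat exactly when there is no finite parabolic subgroup of rank three. The idea of proving flatness by deforming a sheaf, with obstructions in degree two, is taken from these two papers. For a reflection group acting on a vector space, the monodromy map of Section \ref{sec:alg} is that of Brou\'e--Malle--Rouquier \cite{BMR}. The passage from unipotent local systems to connections on a trivial bundle goes back to Kohno \cite{Ko} and Hain \cite{Ha}. Our degree bound is in the spirit of the theorems of Goldman--Millson \cite{GM} and Kapovich--Millson \cite{KM} on the singularities of representation varieties.

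\section{Preliminaries}

\subsection{Notation}
The following symbols keep their meaning throughout.
\begin{itemize}
\item $X$ is a connected and simply connected complex manifold.
\item $\Gamma$ is a discrete group acting faithfully, properly and holomorphically on $X$.
\item $U\subset X$ is the set of points with trivial stabilizer.
\item $\Y$ is the set of reflection hypersurfaces.
\item $R$ is the ring of formal parameters and $\m$ is its maximal ideal.
\item $S$ denotes a nonzero Artinian quotient of $R$.
\item Homology has integer coefficients unless others are shown. We identify $\pi_2(X)$ with $H_2(X)$ by the Hurewicz theorem.
\end{itemize}
The assumption $\pi_1(X)=1$ is no restriction. Given a quotient $X_0/G$, one replaces $X_0$ by its universal cover and $G$ by the group of all lifts of its elements, which is the orbifold fundamental group.

\subsection{Reflection hypersurfaces and braid groups}
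A \emph{reflection hypersurface} is a connected component $Y$ of codimension one of a fixed point set $X^g$, $g\neq1$. We assume that $\Y$ consists of finitely many $\Gamma$-orbits. The pointwise stabilizer $\Gamma_Y$ of $Y$ is cyclic. Let $n_Y$ be its order, and let $s_Y$ be the generator acting on the normal bundle by $\zeta_Y=e^{2\pi i/n_Y}$.

Remove from $X$ all components of codimension at least two of the sets $X^g$, and all intersections of two distinct reflection hypersurfaces. Call the result $X^\circ$. The removed set has real codimension at least four, so $X^\circ$ is simply connected and $H_2(X^\circ)=H_2(X)$. The complement of $U$ in $X^\circ$ is the disjoint union of the connected manifolds $Y^\circ=Y\cap X^\circ$, and each point of $Y^\circ$ has stabilizer $\Gamma_Y$. By the Thom isomorphism, the homology sequence of the pair $(X^\circ,U)$ reads
\begin{equation}\label{gysin}
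\bigoplus_{Y}H_1(Y^\circ)\longrightarrow H_2(U)\longrightarrow H_2(X)\longrightarrow\bigoplus_{Y}\Z\longrightarrow H_1(U)\longrightarrow0 .
\end{equation}
The first map sends a loop to the torus lying over it in the normal circle bundle. The third sends $\sigma$ to the family of intersection numbers $\sigma\cdot Y$. The fourth sends the generator indexed by $Y$ to the class $\mu_Y$ of a positive meridian.

The \emph{braid group} $B\cong\pi_1(U/\Gamma)$ is the group of all lifts of elements of $\Gamma$ to the universal cover $\widetilde U$. With $K=\pi_1(U)$ there is an exact sequence
\[
1\longrightarrow K\longrightarrow B\longrightarrow\Gamma\longrightarrow1,
\]
and we write $\bar\beta$ for the image of $\beta\in B$ in $\Gamma$. Near a point of $Y^\circ$ choose a polydisc with coordinates $(z,w)$ such that $Y=\{z=0\}$ and $s_Y(z,w)=(\zeta_Yz,w)$. Choose also a component of the preimage of $\{z\neq0\}$ in $\widetilde U$. On this component, the shift $\log z\mapsto\log z+2\pi i/n_Y$ is the restriction of a unique $T\in B$. We call any such $T$ a \emph{braid reflection} for $Y$. One has $\bar T=s_Y$, and $T^{n_Y}\in K$ is a meridian with class $\mu_Y$. Since $X^\circ$ is simply connected, these meridians generate $K$.

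\subsection{Hecke algebras}
Introduce variables $\tau_{Y,j}$, $j\in\Z/n_Y$, which depend only on the $\Gamma$-orbit of $Y$. Put $R=\C[[\tau]]$ and
\[
P_Y(t)=\prod_{j\in\Z/n_Y}\bigl(t-\zeta_Y^{\,j}\,e^{\tau_{Y,j}}\bigr).
\]

\begin{definition}
(Cf.~\cite[Sec.~3]{Et}.) The algebra $\He_S$ is the quotient of $S[B]$ by the relations $P_Y(T)=0$, for all $Y\in\Y$ and all braid reflections $T$ for $Y$. The \emph{Hecke algebra} of $X/\Gamma$ is $\He=\varprojlim\He_{R/\m^k}$. It is \emph{flat to order $k$} if $\He_{R/\m^{k+1}}$ is free over $R/\m^{k+1}$, and \emph{flat} if this holds for all $k$.
\end{definition}

Since the meridians generate $K$, we have $\He_{R/\m}=\C\Gamma$. For an operator $s$ with $s^{n_Y}=1$, let $e_j(s)$ be the projector onto its $\zeta_Y^{\,j}$-eigenspace, which is a polynomial in $s$. Set
\begin{equation}\label{defa}
a_Y(s)=n_Y\sum_j\tau_{Y,j}\,e_j(s),\qquad a_Y=a_Y(s_Y)\in R[\Gamma].
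\end{equation}
Then $\gamma a_Y\gamma^{-1}=a_{\gamma Y}$ for all $\gamma\in\Gamma$. For $\sigma\in\pi_2(X)$ we define the linear element
\begin{equation}\label{defL}
L(\sigma)=\sum_{Y\in\Y}(\sigma\cdot Y)\,a_Y\in R[\Gamma].
\end{equation}
The sum is finite because $\Y$ is locally finite.

\begin{lemma}\label{lem:local}
The algebra $S[t]/(P_Y)$ is isomorphic to $S^{n_Y}$. An automorphism $T$ of an $S$-module satisfies $P_Y(T)=0$ if and only if
\[
T=s\exp\bigl(a_Y(s)/n_Y\bigr)
\]
for an automorphism $s$ with $s^{n_Y}=1$. In this case $s$ is a polynomial in $T$, it is congruent to $T$ modulo $\m$, and $T^{n_Y}=\exp a_Y(s)$.
\end{lemma}

\begin{proof}
The differences of the roots of $P_Y$ are units, so the first claim is the Chinese remainder theorem. Either condition on $T$ means that the module is a direct sum of submodules on which $T$ acts by the scalars $\zeta_Y^{\,j}e^{\tau_{Y,j}}$. The operator $s$ acts on these summands by $\zeta_Y^{\,j}$.
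\end{proof}

\begin{lemma}\label{lem:flat}
The algebra $\He_S$ is free over $S$ if and only if it has a module $M$ which is free over $S$ and such that $M/\m M$ is the left regular representation of $\Gamma$.
\end{lemma}

\begin{proof}
If $\He_S$ is free, take $M=\He_S$. Conversely, let $M$ be given. Choose lifts $\tilde\gamma\in B$ of the elements $\gamma\in\Gamma$. They span $\He_S$, because $\m$ is nilpotent in $S$. Let $v\in M$ lift $1\in\C\Gamma$. The vectors $\tilde\gamma v$ reduce to a basis of $M/\m M$, hence form a basis of $M$. Therefore the $\tilde\gamma$ are linearly independent over $S$.
\end{proof}

\subsection{Logarithmic connections}\label{sec:log}
Let $\overline U$ be a smooth projective variety in which $U$ is the complement of a normal crossing divisor $\partial$. A \emph{logarithmic form} is a global section of $\Omega^p_{\overline U}(\log\partial)$. We use the following theorems of Deligne.
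\begin{enumerate}
\item[(D1)] Logarithmic $p$-forms are closed and inject into $H^p(U;\C)$. If $H^1(\overline U,\mathcal O)=0$, then every class in $H^1(U;\C)$ is represented by a logarithmic form \cite[3.2.13, 3.2.14]{De71}.
\item[(D2)] A local system of finite rank on $U$ with unipotent monodromy around $\partial$ extends canonically to a vector bundle on $\overline U$ with a flat logarithmic connection whose residues are nilpotent. This extension is an exact functor \cite[II.5.2]{De70}.
\end{enumerate}

Assume in addition that $\Gamma$ is finite, that it acts on $\overline U$, and that $X^\circ\subset\overline U$. Let $V$ be a finite-dimensional $S[\Gamma]$-module. Let $\omega$ be a logarithmic $1$-form with values in $\End_S(V)$ such that
\begin{equation}\label{connection}
\omega\wedge\omega=0,\qquad\gamma^*\omega=\gamma\,\omega\,\gamma^{-1}\quad\text{for all }\gamma\in\Gamma .
\end{equation}
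Denote by $\Sol(V,\omega)$ the space of holomorphic maps $F:\widetilde U\to V$ with $dF+\omega F=0$. The group $B$ acts on it by $(\beta F)(x)=\bar\beta\,F(\beta^{-1}x)$.

\begin{lemma}\label{lem:mono}
Suppose that the period $b_Y=\int_{\mu_Y}\omega$ is nilpotent, and let $T$ be a braid reflection for $Y$. Then $b_Y$ commutes with $s_Y$, and there is an $S$-linear isomorphism $\Sol(V,\omega)\cong V$ under which $T$ acts as $s_Y\exp(b_Y/n_Y)$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{connection}, since $s_Y$ fixes $\mu_Y$. In the coordinates defining $T$, the form $\omega$ is the sum of $b_Y\,dz/(2\pi iz)$ and a holomorphic form. As the residue is nilpotent, there is a unique fundamental solution of the form
\[
\Psi(z,w)=P(z,w)\exp\Bigl(-\frac{b_Y\log z}{2\pi i}\Bigr)
\]
with $P$ holomorphic and $P(0,0)=1$. By uniqueness, $P$ commutes with $S$ and satisfies $s_YP(\zeta_Y^{-1}z,w)=P(z,w)s_Y$. Replacing $\log z$ by $\log z-2\pi i/n_Y$, we obtain $T(\Psi v)=\Psi\,s_Y\exp(b_Y/n_Y)\,v$ for all $v\in V$.
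\end{proof}

\section{Obstructions to flatness}\label{sec:obs}

In this section $\Gamma$ may be infinite and $X$ need not be algebraic. We write $V=\C\Gamma$ for the left regular representation. For a finite-dimensional vector space $J$ put
\[
\mathsf E_J=\Hom_\C(V,V\otimes J),
\]
with $\Gamma$ acting by conjugation. Evaluation at $1\in V$ identifies $\mathsf E_J$ with the $\Gamma$-module coinduced from the vector space $V\otimes J$.

\subsection{The first order obstruction}

\begin{theorem}\label{thm:first}
Let $S=R/\fraka$ with $\m^2\subset\fraka\subset\m$. Then $\He_S$ is free over $S$ if and only if $L(\sigma)$ vanishes in $S[\Gamma]$ for all $\sigma\in\pi_2(X)$.
\end{theorem}

\begin{proof}
Put $J=\m/\fraka$, so that $J^2=0$. Left multiplication embeds $\C\Gamma\otimes J$ into $\mathsf E_J$.

Let $M$ be a module as in Lemma \ref{lem:flat}. An element $k\in K$ acts on $M$ as $1+\varphi(k)$, where $\varphi:K\to\mathsf E_J$ is a homomorphism. By Lemma \ref{lem:local}, the induced map on $H_1(U)$ sends $\mu_Y$ to $a_Y$. By \eqref{gysin} we have $\sum_Y(\sigma\cdot Y)\mu_Y=0$, and hence $L(\sigma)=0$ in $S[\Gamma]$.

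Conversely, assume that all $L(\sigma)$ vanish. Then \eqref{gysin} provides a $\Gamma$-equivariant homomorphism $\varphi:H_1(U)\to\mathsf E_J$ with $\varphi(\mu_Y)=a_Y$. Consider the exact sequence
\[
H^1(B,\mathsf E_J)\longrightarrow\Hom(H_1(U),\mathsf E_J)^\Gamma\longrightarrow H^2(\Gamma,\mathsf E_J).
\]
Its last term is zero because $\mathsf E_J$ is coinduced. So $\varphi$ extends to a cocycle on $B$, and $\beta\mapsto(1+\varphi(\beta))\bar\beta$ is a representation of $B$ on $V\otimes S$.

Let $T$ be a braid reflection for $Y$. It satisfies $T^{n_Y}=1+a_Y$, and it commutes with $a_Y$ because $J^2=0$. Hence $s=T(1-a_Y/n_Y)$ satisfies $s^{n_Y}=1$. Since $s\equiv s_Y$ modulo $J$, we have $a_Y(s)=a_Y$. Lemma \ref{lem:local} gives $P_Y(T)=0$, and Lemma \ref{lem:flat} finishes the proof.
\end{proof}

\subsection{Higher order obstructions}
Let $K=K_1\supset K_2\supset\cdots$ be the lower central series. Following Dwyer \cite{Dw}, consider the decreasing sequence of subspaces
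\[
\Phi_j=\ker\bigl(H_2(U;\C)\to H_2(K/K_j;\C)\bigr),\qquad j\geq1 .
\]
We have $\Phi_1=H_2(U;\C)$, and every $\Phi_j$ contains the image of $\pi_2(U)$.

\begin{theorem}\label{thm:higher}
If $\Phi_j\to H_2(X;\C)$ is surjective, then $\He$ is flat to order $j$.
\end{theorem}

\begin{proof}
By induction on $j$ we may assume that $M'=\He_{R/\m^j}$ is free over $R/\m^j$. Put $S=R/\m^{j+1}$ and $J=\m^j/\m^{j+1}$. By Lemma \ref{lem:flat} it suffices to lift $M'$ to an $\He_S$-module which is free over $S$. We regard $B$-modules as $\Gamma$-equivariant local systems on $U$ and argue in two steps.

{\bf Step 1.} {\it The obstruction class}.
Let $p:X^\circ\to Z=X^\circ/\Gamma$ be the projection. For $O\subset Z$ open, let $\mathcal G(O)$ be the groupoid of lifts of $M'$ to an equivariant local system of free $S$-modules on $p^{-1}(O)\cap U$ which satisfies the relations $P_Y(T)=0$ along the hypersurfaces meeting $p^{-1}(O)$. These groupoids form a stack on $Z$.

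Suppose that $O$ is the image of a small polydisc. Then such local systems are the same as $S$-free modules over $S$ or over $S[t]/(P_Y)\cong S^{n_Y}$, according to whether the center of the polydisc lies in $U$ or in $Y^\circ$. In both cases lifts exist and any two are isomorphic.

For arbitrary $O$, an automorphism of a lift has the form $1+f$, where $f$ is an equivariant locally constant function $p^{-1}(O)\cap U\to\mathsf E_J$. Such a function extends uniquely to $p^{-1}(O)$. Thus $\mathcal G$ is a gerbe banded by the abelian sheaf $\mathcal E=(p_*\underline{\mathsf E_J})^\Gamma$. It has a global object if and only if its class $o\in H^2(Z,\mathcal E)$ vanishes \cite[IV.3.4]{Gi}.

The stabilizers are finite and $\mathsf E_J$ is a complex vector space, so $H^2(Z,\mathcal E)$ is the equivariant cohomology group $H^2_\Gamma(X^\circ;\mathsf E_J)$. Shapiro's lemma now gives
\begin{equation}\label{shapiro}
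H^2(Z,\mathcal E)\cong H^2(X^\circ;V\otimes J)=\Hom_\C\bigl(H_2(X;\C),V\otimes J\bigr).
\end{equation}
This isomorphism forgets the equivariance and then evaluates at $1\in V$.

{\bf Step 2.} {\it Restriction to $U$}.
The image of $o$ in $H^2(U;\mathsf E_J)$ is the obstruction to lifting the local system $M'$ on $U$, with no equivariance and no relations imposed. The group $K$ acts on $M'$ by operators congruent to $1$ modulo $\m$, so $K_j$ acts trivially. Hence this obstruction is pulled back from a class in $H^2(K/K_j;\mathsf E_J)$, and it vanishes on $\Phi_j$. As $\Phi_j$ maps onto $H_2(X;\C)$, the isomorphism \eqref{shapiro} shows that $o=0$.
\end{proof}

\begin{corollary}\label{cor:sandwich}
If $\pi_2(U)\otimes\Q\to\pi_2(X)\otimes\Q$ is surjective, then $\He$ is flat. If $\He$ is flat, then $L(\sigma)=0$ for all $\sigma\in\pi_2(X)$.
\end{corollary}

\begin{remark}
For $\pi_2(X)\otimes\Q=0$ the first statement is Etingof's theorem. His proof uses the sheaf of Cherednik algebras, whereas the one above involves only the topology of the action.
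\end{remark}

\section{The Hecke algebra of an algebraic orbifold}\label{sec:alg}

We now assume that $X$ is a smooth quasi-projective variety and that $\Gamma$ is a finite group acting algebraically. By the Riemann existence theorem, this covers every quotient $X_0/G$ of a smooth quasi-projective variety with finite fundamental group by a finite group of automorphisms.

\subsection{The quadratic relations}
Let $A'$ be the quotient of $R[\Gamma]$ by the two-sided ideal generated by the elements $L(\sigma)$. By \eqref{gysin} there is a unique homomorphism
\[
a:H_1(U)\longrightarrow A',\qquad a(\mu_Y)=a_Y,
\]
and it satisfies $a(\gamma x)=\gamma a(x)\gamma^{-1}$. Concretely, if a loop $x$ in $U$ bounds a disc $D$ in $X$, then $a(x)=\sum_Y(D\cdot Y)\,a_Y$.

We view $a$ as a class in $H^1(U;A')$ and put $Q(\delta)=\langle a\cup a,\delta\rangle$ for $\delta\in H_2(U)$. If $\delta$ is represented by a map from a closed oriented surface of genus $g$ with symplectic basis $x_1,y_1,\dots,x_g,y_g$, then
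\begin{equation}\label{defQ}
Q(\delta)=\sum_{i=1}^g\bigl[a(x_i),a(y_i)\bigr].
\end{equation}

\begin{lemma}\label{lem:Q}
The element $Q(\delta)\in A'$ depends only on the image of $\delta$ in $H_2(X)$.
\end{lemma}

\begin{proof}
By \eqref{gysin}, it suffices to show that $Q$ vanishes on the torus over a loop in some $Y^\circ$. The first homology of this torus is generated by a meridian and by a lift $\lambda$ of the loop, so $Q=\pm[a_Y,a(\lambda)]$. In an invariant tubular neighborhood of $Y^\circ$ the element $s_Y$ acts by rotating the fibers. Hence $s_Y\lambda$ is homologous to $\lambda$ in $U$, and $a(\lambda)$ commutes with $s_Y$. It then commutes with $a_Y$ as well.
\end{proof}

According to \eqref{gysin}, the image of $H_2(U)$ in $H_2(X)$ is
\[
\pi_2(X)^\perp=\{\sigma\in\pi_2(X)\mid\sigma\cdot Y=0\text{ for all }Y\in\Y\}.
\]
So $Q$ is an additive map on $\pi_2(X)^\perp$. By \eqref{defQ}, each $Q(\sigma)$ has a representative in $R[\Gamma]$ which is homogeneous of degree two in $\tau$. We fix such representatives.

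\subsection{Computation of the Hecke algebra}

\begin{theorem}\label{thm:main}
Let a finite group $\Gamma$ act faithfully and algebraically on a simply connected smooth quasi-projective variety $X$. Then there is an isomorphism of $R$-algebras
\[
\He\;\cong\;R[\Gamma]\Big/\bigl(L(\sigma),\ Q(\sigma')\ \big|\ \sigma\in\pi_2(X),\ \sigma'\in\pi_2(X)^\perp\bigr)
\]
which reduces to the identity of $\C\Gamma$ modulo $\m$.
\end{theorem}

\begin{proof}
Denote the right hand side by $A$. It is a finitely generated $R$-module, hence complete. Let $S=R/\m^k$ and $A_S=A\otimes_RS$. Both $A_S$ and $\He_S$ are finite-dimensional, and both reduce to $\C\Gamma$ modulo $\m$. We construct surjections $\He_S\to A_S$ which are compatible in $k$, and then compare dimensions.

{\bf Step 1.} {\it Compactification}.
By equivariant resolution of singularities \cite[Ch.~3]{Kol}, there is a smooth projective $\Gamma$-variety $\overline U$ which contains $X^\circ$ as a dense open subset and in which $U$ is the complement of a normal crossing divisor. Since $X^\circ$ is simply connected, so is $\overline U$. Therefore $H^1(\overline U,\mathcal O)=0$. By (D1), logarithmic $1$-forms correspond bijectively to classes in $H^1(U;\C)$. In particular, they are determined by their periods over the $\mu_Y$.

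{\bf Step 2.} {\it The monodromy homomorphism}.
Let $\omega$ be the logarithmic $1$-form with values in $A_S$ whose class is $a$. The logarithmic $2$-form $\omega\wedge\omega$ represents $a\cup a$. This class vanishes by Lemma \ref{lem:Q} and the definition of $A$, so $\omega\wedge\omega=0$ by (D1). The forms $\gamma^*\omega$ and $\gamma\omega\gamma^{-1}$ both have period $a_{\gamma Y}$ over $\mu_Y$, hence they agree. Thus \eqref{connection} holds for $V=A_S$, on which $\omega$ and $\Gamma$ act by left multiplication.

Evaluation at a fixed base point of $\widetilde U$ identifies $\Sol(A_S,\omega)$ with $A_S$ as a right $A_S$-module. The action of $B$ commutes with the right module structure, so it is given by a homomorphism $B\to A_S^\times$. By Lemmas \ref{lem:mono} and \ref{lem:local}, the relations $P_Y(T)=0$ are satisfied. We obtain a homomorphism of $S$-algebras
\[
\varphi_S:\He_S\longrightarrow A_S,
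\]
compatible with a change of $k$. Modulo $\m$ the form $\omega$ vanishes, so $\varphi_S$ reduces to the identity of $\C\Gamma$. Therefore $\varphi_S$ is surjective.

{\bf Step 3.} {\it From modules to connections}.
Let $M$ be a finite-dimensional $\He_S$-module, regarded as a $\Gamma$-equivariant local system on $U$. The group $K$ acts trivially on each $\m^iM/\m^{i+1}M$. So (D2) applies, and the canonical extension of $M$ is an iterated extension of trivial vector bundles. It is itself trivial, because $H^1(\overline U,\mathcal O)=0$.

Let $V(M)$ be its space of global sections. By functoriality this is an $S[\Gamma]$-module, and it has the same dimension as $M$. The connection has the form $d+\omega'$, where $\omega'$ is a logarithmic form with values in $\End_S(V(M))$. It satisfies \eqref{connection}, its periods $b_Y$ are nilpotent, and $M\cong\Sol(V(M),\omega')$.

The functor $M\mapsto V(M)$ is exact and $S$-linear, and $V(M)=M$ whenever $K$ acts trivially. Consequently
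\begin{equation}\label{reduction}
V(M)/\m V(M)\cong V(M/\m M)=M/\m M .
\end{equation}

{\bf Step 4.} {\it Identification of the residues}.
By Lemma \ref{lem:mono}, the operator $T=s_Y\exp(b_Y/n_Y)$ on $V(M)$ satisfies $P_Y(T)=0$. Restrict it to the $\zeta_Y^{\,j}$-eigenspace of $s_Y$. There $T-\zeta_Y^{\,j}$ is nilpotent, so the factors $T-\zeta_Y^{\,l}e^{\tau_{Y,l}}$ with $l\neq j$ are invertible. It follows that $\exp(b_Y/n_Y)=e^{\tau_{Y,j}}$ on this eigenspace. Taking logarithms of unipotent operators, we find that $b_Y=n_Y\tau_{Y,j}$ there. In other words, $b_Y$ is the operator by which $a_Y$ acts on $V(M)$.

Since $\sum_Y(\sigma\cdot Y)\mu_Y=0$ in $H_1(U)$, each $L(\sigma)$ acts on $V(M)$ by zero. Thus $V(M)$ is an $A'$-module, and the class of $\omega'$ is the image of $a$. The equation $\omega'\wedge\omega'=0$ then shows that each $Q(\sigma')$ acts by zero. Hence $V(M)$ is an $A_S$-module.

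Finally, take $M=\He_S$. By \eqref{reduction} and Nakayama's lemma, $V(M)$ is a cyclic $A_S$-module. Therefore
\[
\dim\He_S=\dim V(M)\leq\dim A_S,
\]
and the surjection $\varphi_S$ is an isomorphism. Passing to the limit over $k$ proves the theorem.
\end{proof}

For $E\in\Irr\Gamma$, let $I_E\subset R$ be the ideal generated by the matrix entries in $E$ of all $L(\sigma)$ and all $Q(\sigma')$.

\begin{corollary}\label{cor:blocks}
Under the assumptions of Theorem \ref{thm:main},
\[
\He\cong\prod_{E\in\Irr\Gamma}\Mat_{\dim E}(R/I_E),
\]
and each $I_E$ is generated by linear and quadratic forms. Moreover, the following are equivalent:
\begin{enumerate}
\item $\He$ is flat;
\item $\He$ is flat to order two;
\item $L$ vanishes on $\pi_2(X)$ and $Q$ vanishes on $\pi_2(X)^\perp$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $R[\Gamma]=\prod_E\Mat_{\dim E}(R)$. In a matrix algebra, the two-sided ideal generated by a set of matrices consists of all matrices over the ideal generated by their entries. This gives the decomposition. It shows that $\He$ is flat to order $k$ if and only if $I_E\subset\m^{k+1}$ for all $E$. For $k\geq2$ this happens only if the linear and quadratic generators are zero.
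\end{proof}

\subsection{Examples}

\begin{example}\label{ex:linear}
(Linear actions) If $X$ is a vector space, then $\pi_2(X)=0$ and $\He\cong R[\Gamma]$. For reflection groups this is the known formal case of the monodromy isomorphism of \cite{BMR}.
\end{example}

\begin{example}
(Projective varieties) Let $X$ be projective and $\Y\neq\emptyset$, and let $\sigma$ be the class of a curve cut out by ample divisors. Then all $\sigma\cdot Y$ are positive. On the trivial representation, $L(\sigma)$ acts by the nonzero form $\sum_Y(\sigma\cdot Y)\,n_Y\tau_{Y,0}$. So $\He$ is never flat.

Assume further that $b_2(X)=1$, as is the case for projective spaces and Grassmannians. Then $\pi_2(X)^\perp$ is a torsion group, so there are no quadratic relations, and $L(\sigma)$ is central. Hence $I_E$ is generated by the single linear form
\[
\sum_{Y\in\Y}(\sigma\cdot Y)\,n_Y\sum_j\dim\bigl(e_j(s_Y)E\bigr)\,\tau_{Y,j}.
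\]
For $X=\mathbb P^1$ this is the determinant condition behind the failure of flatness observed in \cite{Et}. Corollary \ref{cor:blocks} shows that it is the only relation.
\end{example}

\section{On the converse of Etingof's theorem}

Theorem \ref{thm:first} suggests a natural sharp form of Etingof's theorem, namely that $\He$ is flat as soon as all spheres have intersection number zero with all reflection hypersurfaces. We show that this fails. We also show that for general complex manifolds no condition of finite order can take its place.

In all examples $\Gamma=S_3$, and there are three reflection hypersurfaces $Y_1,Y_2,Y_3$, which form one orbit. The reflection $s_i=s_{Y_i}$ is the transposition fixing $i$. We have $R=\C[[\tau_0,\tau_1]]$, and \eqref{defa} becomes
\[
a_{Y_i}=c_0+c\,s_i,\qquad c_0=\tau_0+\tau_1,\quad c=\tau_0-\tau_1 .
\]

\subsection{An affine cubic surface}
Consider
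\[
X=\{x_1x_2x_3=x_1+x_2+x_3\}\subset\C^3,
\]
where $S_3$ acts by the permutation representation multiplied by the sign character.

\begin{proposition}\label{prop:cubic}
The surface $X$ is smooth and simply connected, and $\sigma\cdot Y=0$ for all $\sigma\in\pi_2(X)$ and $Y\in\Y$. Nevertheless, its Hecke algebra is not flat:
\[
\He\cong R\times R\times\Mat_2\bigl(R/(c^2)\bigr).
\]
\end{proposition}

\begin{proof}
A singular point would satisfy $x_ix_j=1$ for all $i\neq j$. It would thus equal $\pm(1,1,1)$, and these two points do not lie on $X$.

Put $u=x_1x_2-1$, so that the equation of $X$ reads $ux_3=x_1+x_2$. The pair $(x_1,u)$ identifies the open set $\{x_1u\neq0\}$ with $(\C^*)^2$. The function $x_1$ vanishes to first order along a line on which $u=-1$. The function $u$ vanishes to first order along two lines on which $x_1=\pm i$. The meridians of these lines generate the fundamental group of $(\C^*)^2$ and are contractible in $X$. Hence $X$ is simply connected.

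The $3$-cycles have isolated fixed points. The transposition $s_1$ acts by $(x_1,x_2,x_3)\mapsto(-x_1,-x_3,-x_2)$, and its fixed point set is the line $\{x_1=0\}\cap X$. So $Y_i$ is the divisor of the function $x_i$, and all intersection numbers vanish.

The form of Step 2 in the proof of Theorem \ref{thm:main} is therefore
\[
\omega=\sum_{i=1}^3(c_0+cs_i)\,\alpha_i,\qquad\alpha_i=\frac{dx_i}{2\pi\sqrt{-1}\,x_i}.
\]
The products $s_1s_2$, $s_2s_3$ and $s_3s_1$ are all equal to the same $3$-cycle $r$. Computing in $A'=R[S_3]$, we get
\[
\omega\wedge\omega=c^2\,(r-r^{-1})\,(\alpha_1-\alpha_3)\wedge(\alpha_2-\alpha_3).
\]
The projection of $X$ to $\mathbb P^2$ is dominant, so $x_1/x_3$ and $x_2/x_3$ are algebraically independent on $X$. The logarithmic $2$-form on the right is thus nonzero, and by (D1) so is its cohomology class. Hence the elements $Q(\sigma)$ generate the same ideal as $c^2(r-r^{-1})$. Finally, $r-r^{-1}$ vanishes on the two one-dimensional representations of $S_3$ and is invertible on the two-dimensional one.
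\end{proof}

\subsection{Obstructions of arbitrary order}

\begin{theorem}\label{thm:order}
For every $d\geq2$ there is a simply connected complex threefold $X_d$ with a faithful holomorphic action of $S_3$ such that
\[
\He\cong R\times R\times\Mat_2\bigl(R/(c^d)\bigr).
\]
In particular, $\He$ is flat to order $d-1$ but not to order $d$.
\end{theorem}

\begin{proof}
We start from the permutation action of $S_3$ on $\C^3$. Its braid group is the Artin group $B_3$, with standard generators $T_1,T_2$. These are braid reflections mapping to two distinct transpositions, which we may label $s_1,s_2$. Using group commutators, define pure braids by
\[
w_1=T_1^2,\qquad w_{j+1}=T_2^2\,w_j\,T_2^{-2}\,w_j^{-1}.
\]

{\bf Step 1.} {\it An orbifold with braid group $B_3/\langle\!\langle w_d\rangle\!\rangle$}.
Let $q:\C^3\to\C^3$ be the quotient map given by the elementary symmetric functions. Let $\Delta$ be the discriminant and $\mathbb B$ the open unit ball in the target. Since $\Delta$ is weighted homogeneous, both $\mathbb B\setminus\Delta$ and $\partial\mathbb B\setminus\Delta$ are homotopy equivalent to $\C^3\setminus\Delta$. For the same reason $q^{-1}(\mathbb B)$ is star-shaped.

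Represent $w_d$ by a smooth embedded loop $\ell$ in $\partial\mathbb B\setminus\Delta$. By general position, $\ell$ bounds a smooth embedded disc which is transverse to $\partial\mathbb B$ and whose interior lies outside $\overline{\mathbb B}$. Extend the disc slightly into $\mathbb B$, and let $N$ be a thin open tubular neighborhood of it. We may arrange that $N$ is contractible, that $N\cap\mathbb B$ is a tubular neighborhood of a loop parallel to $\ell$, and that $N\cap\overline{\mathbb B}$ does not meet $\Delta$.

Because $w_d$ is a pure braid, the covering $q$ is trivial over $N\cap\mathbb B$. So we can glue $q^{-1}(\mathbb B)$ and $N\times S_3$ equivariantly along $(N\cap\mathbb B)\times S_3$. The result $X_d$ is a complex manifold with an $S_3$-action, and its quotient is $\mathbb B\cup N$. Up to homotopy, $X_d$ arises from a contractible space by attaching $2$-cells, so it is simply connected.

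The action is free on $N\times S_3$. Hence the reflection hypersurfaces of $X_d$ are the three which lie in $q^{-1}(\mathbb B)$, and $U/\Gamma=(\mathbb B\setminus\Delta)\cup N$. By van Kampen's theorem, the braid group of $X_d$ is the quotient of $B_3$ by the normal closure of $w_d$. Thus $\He$ is the quotient of the Hecke algebra $\He'$ of $\C^3$ by the relation $w_d=1$.

{\bf Step 2.} {\it The image of $w_d$}.
By Example \ref{ex:linear} we have $\He'\cong R\times R\times\Mat_2(R)$. By Lemma \ref{lem:local}, $T_i^2=e^{c_0}\exp(c\,t_i)$, where $t_i\in\He'$ is an involution which reduces to $s_i$. The scalar $e^{c_0}$ cancels in commutators. Induction on $d$ therefore gives, for $d\geq2$,
\[
w_d\equiv1+c^d\,(\ad t_2)^{d-1}(t_1)\pmod{c^{d+1}\He'}.
\]
Being a commutator, $w_d$ equals $1$ in the two factors $R$. In the two-dimensional representation, $s_2$ is semisimple and does not commute with $s_1$, so $(\ad s_2)^{d-1}(s_1)\neq0$. The component of $w_d-1$ in $\Mat_2(R)$ is thus $c^d$ times a matrix with at least one invertible entry. It generates the ideal $\Mat_2(c^dR)$, and the claim follows.
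\end{proof}

\begin{remark}
For $d\geq3$, Corollary \ref{cor:blocks} implies that $X_d$ is not equivariantly biholomorphic to a quasi-projective variety with an algebraic action of $S_3$.
\end{remark}

\end{document}
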